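\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black]{hyperref}

\title{Curved norms with nowhere dense distance sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Hd}{\dim_{\mathrm{H}}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\Dir}{\operatorname{Dir}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

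\begin{abstract}
I construct a norm on $\R^{3}$ with a smooth, positively curved unit sphere, and a compact set of Hausdorff dimension $2$ whose distance set in this norm is nowhere dense. Hence the threshold $\tfrac{d+1}{2}$ in the Mattila--Sj\"olin theorem for curved norms is sharp, and the interval version of Falconer's conjecture fails for such norms. The other dimensions are covered by less regular, or non-symmetric, examples. The Euclidean case remains open.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The subject of this paper is the interior of distance sets defined by general norms. Some terminology is needed first.

\begin{notation}
A \emph{convex body} is a compact convex set $K \subset \R^{d}$, $d \geq 2$, with the origin in its interior. Its \emph{gauge} is
\[ \|z\|_{K} := \inf\{t > 0 : z \in tK\}, \qquad z \in \R^{d}. \]
The gauge is a norm exactly when $K$ is \emph{symmetric}, meaning that $K = -K$.
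\end{notation}

\begin{definition}[$\Delta_{K}(E)$ and curved bodies]
The \emph{distance set} of $E \subset \R^{d}$ relative to a convex body $K$ is
\[ \Delta_{K}(E) := \{\|a - b\|_{K} : a,b \in E\}. \]
The body $K$ is \emph{curved} if $\partial K$ is a $C^{\infty}$ hypersurface with everywhere positive Gaussian curvature.
\end{definition}

\begin{remark}
Without curvature, sets of full dimension may have tiny distance sets. If $K = [-1,1]^{d}$, and $A \subset \R$ is a compact set of dimension $1$ such that $A - A$ has zero length, then $\Delta_{K}(A^{d}) \subset A - A$ has zero length.
\end{remark}

For the Euclidean ball, Falconer \cite{Fa} proved in 1985 that $\Delta_{K}(E)$ has positive length if $\Hd E > \tfrac{d+1}{2}$, and that no threshold below $\tfrac{d}{2}$ can work. In 1999, Mattila and Sj\"olin \cite{MS} obtained a stronger conclusion from the same hypothesis. Iosevich, Mourgoglou, and Taylor \cite{IMT} extended their result to all curved norms (see \cite{GIT} for further generalisations):

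\begin{thm}[\cite{MS,IMT}]\label{thm:MS}
Let $K \subset \R^{d}$ be a symmetric curved body. If $E \subset \R^{d}$ is compact and $\Hd E > \tfrac{d+1}{2}$, then $\Delta_{K}(E)$ contains an interval.
\end{thm}

The Euclidean threshold for positive length has been lowered many times, and the conjectured value $\tfrac{d}{2}$ was announced in September 2026 \cite{OAI}; see also \cite{BIY,ILLLR}. The value $\tfrac{d}{2}$ has been conjectured for intervals as well, see \cite[Chapter 4]{Ma}. Here the exponent $\tfrac{d+1}{2}$ has resisted improvement, as discussed in \cite{BFOP}, and it has been an open problem whether Theorem \ref{thm:MS} is sharp.

The closest earlier result is due to Iosevich and Senger \cite{IS}. They used a norm of Valtr \cite{Va} to show that the incidence upper bound behind Falconer's theorem can fail below dimension $\tfrac{d+1}{2}$. Their sets contain too \emph{many} pairs at a given distance, which does not produce missing distances. Over finite fields, the exponent $\tfrac{d+1}{2}$ is known to be sharp in odd dimensions \cite{HIKR}, and for the parabolic distance in the plane \cite{DSTV}. To my knowledge, there was no curved body $K \subset \R^{d}$ for which a set of dimension larger than $\tfrac{d}{2}$ was known to have a distance set with empty interior.

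The main result shows that Theorem \ref{thm:MS} is sharp:

\begin{thm}\label{main}
There exist a symmetric curved body $K \subset \R^{3}$ and a compact set $E \subset \R^{3}$ such that $\Hd E = 2$ and $\Delta_{K}(E)$ is nowhere dense.
\end{thm}

The same exponent is attained in every dimension if one gives up either symmetry or some smoothness. A \emph{paraboloid} means an image of $\{(y,w) \in \R \times \R^{d-1} : y = |w|^{2}\}$ under an invertible affine map.

\begin{thm}\label{main2}
In both of the following cases there exists a compact set $E \subset \R^{d}$ such that $\Hd E \geq \tfrac{d+1}{2}$ and $\Delta_{K}(E)$ is nowhere dense.
\begin{itemize}
\item[\textup{(a)}] $d \geq 3$ is odd, and $K$ is the (non-symmetric) curved body defined in \eqref{orlicz}.
\item[\textup{(b)}] $d \geq 2$, and $K$ is any convex body whose boundary is covered by finitely many paraboloids.
\end{itemize}
\end{thm}

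\begin{remark}
Case (b) includes Valtr's symmetric body $\{|y| \leq 1 - |w|^{2}\}$ in every dimension. It also includes the symmetric planar body
\begin{equation}\label{planar}
\big\{(x,y) \in [-1,1]^{2} : \sqrt{1 - |x|} + \sqrt{1 - |y|} \geq 1\big\},
\end{equation}
whose boundary is a $C^{2}$ curve of positive curvature made of four parabolic arcs.

The threshold is exactly $\tfrac{d+1}{2}$ both for \eqref{planar} and in case (a). Indeed, the usual proof of Theorem \ref{thm:MS} only needs the bound $|\widehat{\omega}(\xi)| \lesssim |\xi|^{-(d-1)/2}$ for the polar coordinate measure $\omega$ on $\partial K$. This bound holds for all curved bodies, and for planar $C^{2}$ bodies of positive curvature.
\end{remark}

\begin{remark}
The method comes from Orponen's counterexample to the visibility conjecture \cite{Or}, see also \cite{OR}. His building block is a $\tfrac{3}{2}$-dimensional grid which misses a $\tfrac{3}{2}$-dimensional family of short, staggered tubes. He applies it to one pair of pieces at a time, at rapidly decreasing scales, and loses almost nothing in size at each step. Proposition \ref{bbb}, Lemma \ref{discs}, and Theorem \ref{thm1} below are versions of the grid, the staggering, and the iteration. Removing configurations one at a time is an older device, see \cite{Ke,Mathe,FP}.

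The new part is the geometry. Suppose that a piece of $\partial K \subset \R^{3}$ has the form $y = \varphi(u) + \psi(v)$. If $a$ moves in a plane $\{v = \mathrm{const}\}$ and $b$ in a plane $\{u = \mathrm{const}\}$, the equation $\|a - b\|_{K} = t$ becomes $f(a) = g(b)$, and it can be avoided with no loss of dimension. This resembles Lenz's construction for unit distances \cite{Er}. The difficulty is that the planes used to remove one distance create new pairs, in new directions, which must be dealt with later. One therefore needs a closed smooth surface which has the form above in all the directions of all the planes used. To pass between different choices of planes, I use the surface $e^{x} + e^{y} + e^{z} = 1$, which has the required form in several ways. Surfaces with this property were classified by Lie, see \cite{Li}.
\end{remark}

Theorem \ref{main} shows that an improvement of the Mattila--Sj\"olin theorem must use more about the Euclidean sphere than its smoothness, symmetry and curvature. It does not decide the Euclidean problem:

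\begin{problem}
Let $E \subset \R^{d}$ be compact with $\Hd E > \tfrac{d}{2}$. Does the Euclidean distance set of $E$ contain an interval?
\end{problem}

My examples are both smooth and symmetric only in $\R^{3}$, so the following also remains open:

\begin{problem}
Is the exponent $\tfrac{d+1}{2}$ attained by a symmetric curved body when $d \neq 3$?
\end{problem}

\subsection{Paper outline}
In Section \ref{s2} we show how to remove a single distance by a small perturbation of a measure (Theorem \ref{thm1}). Section \ref{s3} iterates this to prove Theorems \ref{main} and \ref{main2}. The convex bodies are constructed in Appendix \ref{appA}.

\subsection*{Notation}
Throughout the paper,
\[ s := \tfrac{d+1}{2}. \]
Balls $B(x,r)$ are closed, and $[E]_{r}$ is the closed $r$-neighbourhood of $E$. A \emph{cone} is a subset of $\R^{d} \setminus \{0\}$ which is invariant under positive dilations. We write $\Dir(E)$ for the closure of $\{(a - b)/|a - b| : a,b \in E, \, a \neq b\}$.

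The \emph{$\sigma$-energy} of a measure $\mu$ is $I_{\sigma}(\mu) := \iint |a - b|^{-\sigma} \, d\mu(a) \, d\mu(b)$. Two standard facts will be used, see \cite[Chapter 2]{Ma}. If $\mu$ is a probability measure and $\mu(B(x,r)) \leq Cr^{s}$ for all $x,r$, then $I_{\sigma}(\mu)$ is bounded in terms of $C,s,\sigma$ for $0 \leq \sigma < s$. If $I_{\sigma}(\mu) < \infty$, then $\Hd \spt \mu \geq \sigma$.

A \emph{flat measure} on an affine $k$-plane $P$ is a measure of the form $h \cdot \mathcal{H}^{k}|_{P}$, where $h \geq 0$ is continuous and compactly supported.

\section{Perturbation results}\label{s2}

We begin with the hypersurfaces to which the building block applies.

\begin{definition}[Split hypersurface]\label{def:split}
Let $m,j \geq 0$ with $2m + j + 1 = d$, and let $(y,u,v,w) \in \R \times \R^{m} \times \R^{m} \times \R^{j}$ be linear coordinates on $\R^{d}$. A set of the form
\[ S = \{y = \varphi(u) + \psi(v) + |w|^{2}\}, \qquad \varphi,\psi \in C^{\infty}(\R^{m}), \]
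is a \emph{split hypersurface}. (If $m = 0$, then $\varphi,\psi$ are constants.) Its \emph{sheets} are the subspaces $\Pi := \{v = 0\}$ and $\Pi' := \{u = 0\}$.
\end{definition}

The sheets have dimension $m + j + 1 \geq s$. Dividing the coordinates by $t > 0$, we see that $tS$ is a split hypersurface with the same sheets as $S$.

\begin{definition}[Splittable body]\label{def:splittable}
A convex body $K$ is \emph{splittable} if there exist a non-empty open cone $U$ and finitely many split hypersurfaces $S_{1},\ldots,S_{n}$ such that
\[ \partial K \cap U \subset S_{1} \cup \ldots \cup S_{n}, \]
and both sheets of every $S_{i}$ are contained in $U \cup \{0\}$.
\end{definition}

The following proposition is proved in Appendix \ref{appA}.

\begin{proposition}\label{bodies}
The following convex bodies are splittable:
\begin{itemize}
\item[\textup{(1)}] a certain symmetric curved body in $\R^{3}$,
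\item[\textup{(2)}] the curved body \eqref{orlicz}, for every odd $d \geq 3$,
\item[\textup{(3)}] every body whose boundary is covered by finitely many paraboloids.
\end{itemize}
\end{proposition}

For the rest of the section, fix a splittable body $K$, and $U,S_{1},\ldots,S_{n}$ as in Definition \ref{def:splittable}.

\begin{definition}[$\epsilon$-perturbation]
Let $\cM$ be the family of compactly supported Borel probability measures $\mu$ on $\R^{d}$ such that $\Dir(\spt \mu) \subset U$, and $I_{\sigma}(\mu) < \infty$ for all $0 \leq \sigma < s$. An \emph{$\epsilon$-perturbation} of $\mu \in \cM$ is a measure $\mu' \in \cM$ satisfying
\[ \spt \mu' \subset [\spt \mu]_{\epsilon} \quad \text{and} \quad I_{\sigma}(\mu') \leq I_{\sigma}(\mu) + \epsilon \quad \text{for all } 0 \leq \sigma \leq s - \epsilon. \]
\end{definition}

The family $\cM$ is non-empty, since it contains the flat probability measures on any sheet of $S_{1}$. An $\epsilon_{2}$-perturbation of an $\epsilon_{1}$-perturbation is an $(\epsilon_{1} + \epsilon_{2})$-perturbation. Here is the main result of the section.

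\begin{thm}\label{thm1}
Let $\mu \in \cM$ and $t,\epsilon > 0$. Then $\mu$ has an $\epsilon$-perturbation $\mu'$ such that $t \notin \Delta_{K}(\spt \mu')$.
\end{thm}

The arithmetic of the construction is contained in the next proposition.

\begin{proposition}[Building block]\label{bbb}
Let $S$ be a split hypersurface with sheets $\Pi,\Pi'$. Let $\nu,\nu'$ be flat measures on translates of $\Pi,\Pi'$, respectively. Then there exist flat measures $\nu_{N},\nu_{N}'$, $N = 1,2,\ldots$, on the same planes, with the following properties.
\begin{itemize}
\item[\textup{(1)}] $\spt \nu_{N} \subset \spt \nu$, and $\nu_{N} \to \nu$ weakly. The same holds for $\nu_{N}'$ and $\nu'$.
\item[\textup{(2)}] $(\nu_{N} + \nu_{N}')(B(x,r)) \leq Cr^{s}$ for all $x \in \R^{d}$ and $r > 0$, where $C$ does not depend on $N$.
\item[\textup{(3)}] If $a \in \spt \nu_{N}$ and $b \in \spt \nu_{N}'$, then $a - b \notin S$.
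\end{itemize}
\end{proposition}

\begin{proof}
Use the coordinates of Definition \ref{def:split}. Write the points of the two planes as $a = (y,u,v_{0},w)$ and $b = (y',u_{0},v',w')$, where $u_{0},v_{0}$ are fixed. Set
\[ f(a) := y - \varphi(u - u_{0}) - |w|^{2} \quad \text{and} \quad g(b) := y' + \psi(v_{0} - v') + |w'|^{2}. \]
Then
\begin{equation}\label{separated}
a - b \in S \quad \Longleftrightarrow \quad f(a) - g(b) + 2w \cdot w' = 0.
\end{equation}
Choose $R \geq 1$ such that $|w_{i}| \leq R$ on $\spt \nu$ and $|w_{i}'| \leq R$ on $\spt \nu'$ for all $i$, and put $\eta := 1/(60dR)$. Let $\alpha,\beta_{N} \geq 0$ be continuous $1$-periodic functions with mean $1$ such that
\[ \spt \alpha \subset \Z + [-\tfrac{1}{10},\tfrac{1}{10}], \qquad \spt \beta_{N} \subset \Z + [-\tfrac{\eta}{N},\tfrac{\eta}{N}], \qquad \beta_{N} \leq N/\eta. \]
Define $\nu_{N} := h_{N}\nu$ and $\nu_{N}' := h_{N}'\nu'$, where
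\[ h_{N}(a) := \alpha(N^{2}f(a))\prod_{i = 1}^{j} \beta_{N}(Nw_{i}), \qquad h_{N}'(b) := \alpha(N^{2}g(b) - \tfrac{1}{2})\prod_{i = 1}^{j} \beta_{N}(Nw_{i}'). \]

We check (1) and (2) for $\nu_{N}$; the case of $\nu_{N}'$ is the same. The change of variables $(y,u,w) \mapsto (f,u,w)$ preserves volume, and it is bi-Lipschitz on compact sets. In the new variables $\nu$ has a continuous, compactly supported density, and $h_{N}$ has mean $1$ on each box of a grid of mesh $O(1/N)$. This gives (1).

Next, let $J \subset \R$ be an interval of length $r \leq 1$. Then
\[ \int_{J} \beta_{N}(N\tau) \, d\tau \leq \min\Big\{r + \frac{1}{N}, \, \frac{Nr}{\eta}\Big\} \leq \frac{2r^{1/2}}{\eta}, \]
where we use the first term of the minimum if $r \geq N^{-2}$, and the second one otherwise. Since $\alpha$ is bounded, it follows that $\nu_{N}(B(x,r)) \leq Cr^{1 + m + j/2} = Cr^{s}$ for $r \leq 1$. The total masses are bounded by (1), so (2) holds for all $r > 0$.

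Finally, let $a \in \spt \nu_{N}$ and $b \in \spt \nu_{N}'$. Then $Nw_{i}$ and $Nw_{i}'$ are within $\eta/N$ of integers $n_{i}$ and $n_{i}'$. Hence $|N^{2}w_{i}w_{i}' - n_{i}n_{i}'| \leq 3\eta R$, and $2N^{2}w \cdot w'$ is within $6d\eta R = \tfrac{1}{10}$ of an integer. Consequently
\[ N^{2}\big(f(a) - g(b) + 2w \cdot w'\big) \in \Z + \tfrac{1}{2} + [-\tfrac{3}{10},\tfrac{3}{10}]. \]
This number is not zero, and (3) follows from \eqref{separated}.
\end{proof}

All our perturbations will be obtained from the following criterion.

\begin{lemma}\label{criterion}
Let $\mu,\mu_{1},\mu_{2},\ldots \in \cM$. Assume that $\mu_{N} \to \mu$ weakly, that $\spt \mu_{N} \subset [\spt \mu]_{r_{N}}$ with $r_{N} \to 0$, and that $\sup_{N} I_{\sigma}(\mu_{N}) < \infty$ for every $0 \leq \sigma < s$. Then, for every $\epsilon > 0$, the measure $\mu_{N}$ is an $\epsilon$-perturbation of $\mu$ for all large $N$.
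\end{lemma}

\begin{proof}
We may assume that $\epsilon < s$. For $r \in (0,1)$ and $0 \leq \sigma \leq s - \epsilon$,
\[ I_{\sigma}(\mu_{N}) \leq \iint \max\{|a - b|,r\}^{-\sigma} \, d\mu_{N}(a) \, d\mu_{N}(b) + r^{\epsilon/2}I_{s - \epsilon/2}(\mu_{N}). \]
Fix $r$ so that the last term is at most $\epsilon/2$ for all $N$. The truncated kernels, indexed by $\sigma$, are uniformly bounded and equicontinuous. So the double integral converges, uniformly in $\sigma$, to the corresponding integral for $\mu$. That integral is at most $I_{\sigma}(\mu)$.
\end{proof}

Proposition \ref{bbb} only applies to flat measures. The next lemma replaces any $\mu \in \cM$ by a sum of those, with prescribed planes. The pieces are made much shorter than their mutual distances, so that no direction outside $U$ is created.

\begin{lemma}\label{discs}
Let $\mu \in \cM$ and $\epsilon > 0$. Assign to each $z \in \spt \mu$ a sheet $\Pi_{z}$ of one of the hypersurfaces $S_{1},\ldots,S_{n}$. Then $\mu$ has an $\epsilon$-perturbation which is a finite sum of flat measures, supported on disjoint discs
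\[ D_{i} = (z_{i} + \Pi_{z_{i}}) \cap B(z_{i},\delta), \qquad z_{i} \in \spt \mu, \quad 0 < \delta \leq \epsilon. \]
\end{lemma}

\begin{proof}
Since $\Dir(\spt \mu)$ is compact and $U$ is open, we may fix $c \in (0,\tfrac{1}{4}]$ such that $[\Dir(\spt \mu)]_{4c} \subset U$. For $\rho > 0$, let $\{z_{i}\}$ be a maximal $\rho$-separated subset of $\spt \mu$, and partition $\spt \mu$ into Borel sets $C_{i} \subset B(z_{i},\rho)$. Put $\delta := c\rho$. Fix a continuous radial bump function supported in the unit ball. Let $\lambda_{i}$ be the flat probability measure on $D_{i}$ whose density is a translated, rescaled and normalised copy of this function, and define
\[ \mu_{\rho} := \sum_{i} \mu(C_{i})\lambda_{i}. \]
Then $\spt \mu_{\rho} \subset [\spt \mu]_{\rho}$, and $\mu_{\rho} \to \mu$ weakly as $\rho \to 0$.

Let $a \in D_{i}$ and $b \in D_{l}$ be distinct. If $i = l$, then $a - b$ lies in one of the finitely many sheets. If $i \neq l$, then
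\begin{equation}\label{chords}
|(a - b) - (z_{i} - z_{l})| \leq 2c|z_{i} - z_{l}|,
\end{equation}
so the direction of $a - b$ lies in $[\Dir(\spt \mu)]_{4c}$. Thus $\Dir(\spt \mu_{\rho}) \subset U$.

Fix $0 \leq \sigma < s$. The sheets have dimension at least $s$, so $I_{\sigma}(\lambda_{i}) \leq C_{\sigma}(c\rho)^{-\sigma}$. Since $C_{i}$ has diameter at most $2\rho$,
\[ \mu(C_{i})^{2}I_{\sigma}(\lambda_{i}) \leq C_{\sigma}(2/c)^{\sigma}\iint_{C_{i} \times C_{i}} |x - x'|^{-\sigma} \, d\mu(x) \, d\mu(x'). \]
If $i \neq l$, then \eqref{chords} gives $|a - b| \geq \tfrac{1}{2}|z_{i} - z_{l}| \geq \tfrac{1}{6}|x - x'|$ for all $a \in D_{i}$, $b \in D_{l}$, $x \in C_{i}$, and $x' \in C_{l}$. Summing over all pairs $(i,l)$, we find that
\[ I_{\sigma}(\mu_{\rho}) \leq \big(C_{\sigma}(2/c)^{\sigma} + 6^{\sigma}\big)I_{\sigma}(\mu). \]
This bound is independent of $\rho$. Hence $\mu_{\rho} \in \cM$, and Lemma \ref{criterion} completes the proof.
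\end{proof}

We say that $\mu$ \emph{avoids} a closed set $F \subset \R^{d} \times \R^{d}$ if $F \cap (\spt \mu \times \spt \mu) = \emptyset$. By compactness, all sufficiently small perturbations of $\mu$ then avoid $F$ as well.

\begin{lemma}\label{pair}
Let $B,B' \subset \R^{d}$ be disjoint compact sets, and let $S = tS_{i}$, where $t > 0$ and $1 \leq i \leq n$. Then, for every $\epsilon > 0$, every $\mu \in \cM$ has an $\epsilon$-perturbation which avoids
\[ F(B,B',S) := \{(a,b) \in B \times B' : a - b \in S\}. \]
\end{lemma}

\begin{proof}
We may assume that $\epsilon < \tfrac{1}{4}\dist(B,B')$. Let $\Pi,\Pi'$ be the sheets of $S$. Apply Lemma \ref{discs} with $\epsilon/2$ in place of $\epsilon$, and with
\[ \Pi_{z} := \begin{cases} \Pi, & \text{if } \dist(z,B) \leq \dist(z,B'), \\ \Pi', & \text{otherwise.} \end{cases} \]
Among the resulting discs, those meeting $B$ are parallel to $\Pi$, those meeting $B'$ are parallel to $\Pi'$, and none meets both sets. List the pairs of discs $(D,D')$ such that $D$ meets $B$ and $D'$ meets $B'$. Let $M$ be the number of these pairs. We treat them one at a time.

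Let $\bar{\mu} \in \cM$ be the current measure, which is a sum of flat measures on the discs, and let $(D,D')$ be the next pair. Apply Proposition \ref{bbb} to $\nu := \bar{\mu}|_{D}$ and $\nu' := \bar{\mu}|_{D'}$. Let $\bar{\mu}_{N}$ be the probability measure proportional to
\[ \bar{\mu} - \nu - \nu' + \nu_{N} + \nu_{N}'. \]
By Proposition \ref{bbb}(1), $\spt \bar{\mu}_{N} \subset \spt \bar{\mu}$, and $\bar{\mu}_{N} \to \bar{\mu}$ weakly. The measures on the other discs have bounded densities on planes of dimension at least $s$. Combining this with Proposition \ref{bbb}(2), we get $\bar{\mu}_{N}(B(x,r)) \leq Cr^{s}$ uniformly for large $N$. By Lemma \ref{criterion}, we may fix $N$ such that $\bar{\mu}_{N}$ is an $\epsilon/(2M)$-perturbation of $\bar{\mu}$.

The measure $\bar{\mu}_{N}$ is again a sum of flat measures on the same discs. By Proposition \ref{bbb}(3), its support contains no points $a \in D$ and $b \in D'$ with $a - b \in S$. Later steps only shrink the support, so they preserve this property. After $M$ steps we have the required measure.
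\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Choose $r > 0$ such that $|z| > 4r$ for all $z \in t\,\partial K$. Cover $[\spt \mu]_{\epsilon}$ by finitely many balls of radius $r$. List the sets $F(B,B',tS_{i})$, where $(B,B')$ is an ordered pair of disjoint balls from the cover, and $1 \leq i \leq n$. Apply Lemma \ref{pair} to each of them in turn. Make each perturbation so small that the sets already treated are still avoided, and that the sum of the parameters is at most $\epsilon$. The result is an $\epsilon$-perturbation $\mu'$ of $\mu$ which avoids every set on the list.

Suppose that $a,b \in \spt \mu'$ and $\|a - b\|_{K} = t$. Since $\mu' \in \cM$, we have $a - b \in U$. Therefore $(a - b)/t \in \partial K \cap U$, so $a - b \in tS_{i}$ for some $i$. Pick balls $B \ni a$ and $B' \ni b$ from the cover. They are disjoint, because $|a - b| > 4r$. Thus $(a,b) \in F(B,B',tS_{i})$, which is a contradiction.
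\end{proof}

\section{Proof of Theorems \ref{main} and \ref{main2}}\label{s3}

Let $K \subset \R^{d}$ be a splittable body. We construct a compact set $E$ with $\Hd E \geq s$ such that $\Delta_{K}(E)$ contains no positive rational number.

Enumerate the positive rationals as $t_{1},t_{2},\ldots$, and pick any $\mu_{0} \in \cM$. Assume that $k \geq 1$, and that $\mu_{0},\ldots,\mu_{k - 1} \in \cM$ and $\eta_{1},\ldots,\eta_{k - 1} > 0$ have been chosen. Put
\[ \epsilon_{k} := 2^{-k}\min\{1,\eta_{1},\ldots,\eta_{k - 1}\}. \]
By Theorem \ref{thm1}, there is an $\epsilon_{k}$-perturbation $\mu_{k}$ of $\mu_{k - 1}$ with $t_{k} \notin \Delta_{K}(\spt \mu_{k})$. By compactness, we may choose $\eta_{k} > 0$ such that
\begin{equation}\label{gap}
t_{k} \notin \Delta_{K}([\spt \mu_{k}]_{\eta_{k}}).
\end{equation}

All the measures $\mu_{k}$ are supported in $[\spt \mu_{0}]_{1}$, so a subsequence converges weakly to a probability measure $\mu$. Let $E := \spt \mu$. Since $\sum_{l > k} \epsilon_{l} \leq \eta_{k}$, we have $E \subset [\spt \mu_{k}]_{\eta_{k}}$ for every $k \geq 1$. By \eqref{gap}, the compact set $\Delta_{K}(E)$ contains no positive rationals. Hence it is nowhere dense.

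Fix $0 \leq \sigma < s$, and choose $k$ with $2^{-k} \leq s - \sigma$. Then $I_{\sigma}(\mu_{l}) \leq I_{\sigma}(\mu_{k}) + 1$ for all $l \geq k$. Energies are lower semicontinuous under weak convergence, so $I_{\sigma}(\mu) < \infty$. Therefore $\Hd E \geq s = \tfrac{d+1}{2}$.

Theorem \ref{main2} now follows from Proposition \ref{bodies}(2)--(3). Theorem \ref{main} follows from Proposition \ref{bodies}(1), where the upper bound $\Hd E \leq 2$ comes from Theorem \ref{thm:MS}. \qed

\appendix

\section{The convex bodies}\label{appA}

This appendix proves Proposition \ref{bodies}, starting with the easier parts. We fix a smooth even function $\zeta \colon \R \to (0,\infty)$ such that
\[ \zeta'' > 0 \quad \text{and} \quad \zeta(r) = e^{|r|} \text{ for } |r| \geq 1. \]
To obtain one, let $\zeta''$ be any smooth, positive, even function which equals $e^{|r|}$ for $|r| \geq 1$ and has integral $e$ over $[0,1]$. Then integrate twice, with $\zeta'(0) = 0$ and $\zeta(1) = e$.

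\begin{proof}[Proof of Proposition \ref{bodies}\textup{(3)}]
In suitable linear coordinates, a paraboloid has the equation $y - y_{0} = |w - w_{0}|^{2}$. With the new linear coordinate $y + 2w_{0} \cdot w$ in place of $y$, this is a split hypersurface with $m = 0$. Both sheets equal $\R^{d}$, and we take $U := \R^{d} \setminus \{0\}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{bodies}\textup{(2)}]
Write $d = 2k - 1$, fix $A > d \cdot \zeta(6d + 1)$, and define
\begin{equation}\label{orlicz}
K := \Big\{z \in \R^{d} : \sum_{i = 1}^{d} \zeta(z_{i} - 3i) \leq A\Big\}.
\end{equation}
The defining function has a positive definite Hessian, and its value at the origin is less than $A$. So $K$ is a curved body. By the choice of $A$, every $z \in \partial K$ has a \emph{large} coordinate, meaning one with $|z_{i}| > 3d + 1$.

Call the coordinate $z_{i}$ \emph{critical} if $|z_{i} - 3i| \leq 1$. Large coordinates and zero coordinates are not critical, and two critical coordinates never have the same absolute value. Let $Z$ be the compact set of points in $\partial K$ with at least $k$ critical coordinates, and let
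\[ U := \R^{d} \setminus \{rz : r \geq 0, \, z \in Z\}. \]

A point $z \in \partial K \cap U$ has at least $k$ non-critical coordinates. Hence there are $T \subset \{1,\ldots,d\}$ with $|T| = k$, and signs $\kappa_{i} \in \{-1,1\}$, such that
\begin{equation}\label{chart}
\sum_{i \in T} e^{\kappa_{i}(z_{i} - 3i)} = A - \sum_{i \notin T} \zeta(z_{i} - 3i) \geq 1.
\end{equation}
Fix $i_{0} \in T$, and use the linear coordinates
\[ y := \kappa_{i_{0}}z_{i_{0}}, \qquad u := (\kappa_{i}z_{i} - y)_{i \in T \setminus \{i_{0}\}}, \qquad v := (z_{i})_{i \notin T}. \]
The left hand side of \eqref{chart} is $e^{y}$ times a positive smooth function of $u$. Take logarithms. On the right hand side, replace $\log$ by a smooth function on $\R$ which agrees with it on $[1,\infty)$. This shows that the solutions of \eqref{chart} lie on a split hypersurface with $m = k - 1$ and $j = 0$. There are finitely many choices of $T$ and the signs. The sheets are
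\[ \Pi = \{z : z_{i} = 0 \text{ for } i \notin T\} \quad \text{and} \quad \Pi' = \{z : \kappa_{i}z_{i} \text{ is the same for all } i \in T\}. \]

It remains to check that the sheets miss $Z$. If $z \in \partial K \cap \Pi$, then the $k - 1$ zero coordinates outside $T$ and the large coordinate are not critical, so $z \notin Z$. Let $z \in \partial K \cap \Pi'$. The coordinates indexed by $T$ have a common absolute value. If they are large, at most $k - 1$ coordinates are critical. Otherwise at most one of them is critical, and one of the other $k - 1$ coordinates is large. Again at most $k - 1$ coordinates are critical, and $z \notin Z$.
\end{proof}

The translations by $3i$ were essential above, and they are not available for a symmetric body. The body in Proposition \ref{bodies}(1) is instead a rounded rhombic dodecahedron.

\begin{proof}[Proof of Proposition \ref{bodies}\textup{(1)}]
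We work in the $3$-dimensional space
\[ V := \R^{4}/\R(1,1,1,1). \]
The differences $x_{i} - x_{l}$ are linear functionals on $V$, and permutations of the four coordinates act linearly on $V$. The sheets will be the six planes $\{x_{i} = x_{l}\}$.

\subsubsection*{Step 1: a convex function}
Let $L$ be a large constant, and write $\lambda := e^{-L}$. Fix a smooth function $\vartheta \colon \R \to [0,1]$ which equals $1$ on $(-\infty,-1]$ and $0$ on $[1,\infty)$. Define $\ell \colon (-\infty,2L) \to (0,\infty)$ by
\[ \ell(L + r) := \vartheta(r)\log(1 + \lambda\zeta(r)) - (1 - \vartheta(r))\log(1 - \lambda\zeta(r)), \qquad r < L, \]
where the second term is read as zero for $r \leq -1$. Thus
\begin{equation}\label{ell}
\ell(u) = \begin{cases} \log(1 + e^{-u}), & u \leq L - 1, \\ -\log(1 - e^{u - 2L}), & L + 1 \leq u < 2L. \end{cases}
\end{equation}
Moreover, as $L \to \infty$,
\begin{equation}\label{limit}
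\lambda^{-1}\ell(L + \cdot) \to \zeta \quad \text{locally uniformly, with all derivatives.}
\end{equation}
Both functions in \eqref{ell} have positive second derivatives. By \eqref{limit}, we therefore have $\ell'' > 0$ everywhere if $L$ is large. It follows that $\ell' > -1$, and that $\ell \leq 1$ on $[0,L + 1]$.

\subsubsection*{Step 2: a piecewise smooth surface}
In the linear coordinates
\[ y := x_{1} - x_{4}, \qquad u := x_{1} - x_{2}, \qquad v := x_{3} - x_{4}, \]
define
\[ G(x) := y + \ell(u) + \ell(v) \quad \text{for } u,v < 2L, \qquad S := \{G = 2L\}. \]
The surface $S$ is closed in $V$. It is the graph $y = 2L - \ell(u) - \ell(v)$, so it has positive Gaussian curvature.

Let $W := \{x_{1} \geq x_{2} \geq x_{3} \geq x_{4}\}$. The function $G$ is convex, $G(0) < 2L$, and $G$ tends to infinity along every ray in $W$ emanating from the origin. So each such ray meets $S$ exactly once. Let $\Sigma_{0}$ be the union of the images of $S \cap W$ under the $24$ permutations. In other words, $x \in \Sigma_{0}$ if and only if the decreasing rearrangement of $x$ lies in $S$. Then $\Sigma_{0}$ is compact, and it meets every ray from the origin exactly once, so it is a topological sphere. The identity
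\begin{equation}\label{reflection}
G(-x_{4},-x_{3},-x_{2},-x_{1}) = G(x_{1},x_{2},x_{3},x_{4})
\end{equation}
shows that $\Sigma_{0} = -\Sigma_{0}$.

\subsubsection*{Step 3: where is $\Sigma_{0}$ smooth?}
Let $x \in S \cap W$. The permutations fixing $x$ are generated by the transpositions $(i \ \ i + 1)$ with $x_{i} = x_{i + 1}$. If each of these transpositions preserves $S$ near $x$, then $\Sigma_{0}$ coincides with $S$ near $x$.

By \eqref{ell}, we have $x_{1} + \ell(u) = \log(e^{x_{1}} + e^{x_{2}})$ near $\{x_{1} = x_{2}\}$, and $-x_{4} + \ell(v) = \log(e^{-x_{3}} + e^{-x_{4}})$ near $\{x_{3} = x_{4}\}$. So the transpositions $(1 \ 2)$ and $(3 \ 4)$ cause no trouble. To deal with $(2 \ 3)$, we use \eqref{ell} to rewrite the equation $G = 2L$ as
\begin{align}
e^{x_{1} - x_{2}} + e^{x_{1} - x_{3}} + e^{x_{1} - x_{4}} & = e^{2L} \qquad \text{if } u > L + 1 \text{ and } v < L - 1, \label{lie1}\\
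e^{x_{1} - x_{4}} + e^{x_{2} - x_{4}} + e^{x_{3} - x_{4}} & = e^{2L} \qquad \text{if } v > L + 1 \text{ and } u < L - 1. \label{lie2}
\end{align}
Both equations are symmetric in $x_{2}$ and $x_{3}$.

Assume that $x_{2} = x_{3}$. Then $u + v = y < 2L$. So, if $u > L + 1$ or $v > L + 1$, one of \eqref{lie1}--\eqref{lie2} describes $S$ near $x$. In the remaining case $u,v \in [0,L + 1]$. Then $u + v = y \geq 2L - 2$, and hence $u,v \in [L - 3,L + 1]$. In terms of the linear functionals
\[ p := x_{2} - \tfrac{1}{2}(x_{1} + x_{4}) = \tfrac{y}{2} - u \quad \text{and} \quad q := x_{3} - \tfrac{1}{2}(x_{1} + x_{4}) = v - \tfrac{y}{2}, \]
this gives $p = q = \tfrac{1}{2}(v - u) \in [-2,2]$.

We conclude that $\Sigma_{0}$ coincides locally with a permuted copy of $S$, except on $12$ short arcs. One arc lies in the open cone
\[ \mathcal{C} := \{x_{1} > x_{2} > x_{4} \text{ and } x_{1} > x_{3} > x_{4}\}, \]
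above the segment $p = q \in [-2,2]$. The others are its permuted copies, one in each of the $12$ disjoint permuted copies of $\mathcal{C}$.

\subsubsection*{Step 4: smoothing the arcs}
Use the linear coordinates $(y,p,q)$, in which the transposition $(2 \ 3)$ exchanges $p$ and $q$. Let $Q := [-5,5]^{2}$. Since $\ell' > -1$, the function
\[ G = y + \ell(\tfrac{y}{2} - p) + \ell(\tfrac{y}{2} + q) \]
is strictly increasing in $y$. Substituting $y = 2L - \lambda H$, the equation $G = 2L$ becomes
\[ H = \lambda^{-1}\ell(L - p - \tfrac{1}{2}\lambda H) + \lambda^{-1}\ell(L + q - \tfrac{1}{2}\lambda H). \]
By \eqref{limit} and the implicit function theorem, the part of $S$ above $Q$ is a smooth graph $y = 2L - \lambda H(p,q)$, and
\begin{equation}\label{Hlimit}
H(p,q) \to \zeta(p) + \zeta(q) \quad \text{in } C^{2}(Q) \text{ as } L \to \infty.
\end{equation}
Write $H^{\ast}(p,q) := H(q,p)$. The part of $\Sigma_{0} \cap \mathcal{C}$ above $Q$ is the graph of $2L - \lambda H_{0}$, where $H_{0} = H$ for $p \geq q$, and $H_{0} = H^{\ast}$ for $p \leq q$.

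If $p,q \geq 2$ and $L$ is large, the point of $S$ above $(p,q)$ satisfies \eqref{lie2}. That equation reads $e^{y} + e^{y/2}(e^{p} + e^{q}) = e^{2L}$, and it determines $y$ as a symmetric function of $p$ and $q$. The same argument, using \eqref{lie1}, applies if $p,q \leq -2$. Therefore
\begin{equation}\label{agree}
H(p,q) = H^{\ast}(p,q) \qquad \text{if } p,q \geq 2 \text{ or } p,q \leq -2.
\end{equation}

Fix a smooth function $\chi \colon \R \to [0,1]$ which equals $0$ on $(-\infty,-1]$ and $1$ on $[-\tfrac{1}{2},\infty)$. Define
\[ \widetilde{H}(p,q) := \chi(p - q)H(p,q) + (1 - \chi(p - q))H^{\ast}(p,q), \qquad (p,q) \in Q. \]
This function is smooth, and it has the following properties.
\begin{itemize}
\item $\widetilde{H} = H_{0}$ outside $[-3,3]^{2}$. Indeed, the two functions can only differ where $-1 \leq p - q \leq 0$. In this strip, \eqref{agree} applies outside $[-3,3]^{2}$.
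\item $\widetilde{H}$ has a positive definite Hessian on $Q$ if $L$ is large. Indeed, the limit in \eqref{Hlimit} is symmetric in $p$ and $q$, so $H^{\ast}$ and $\widetilde{H}$ have the same limit in $C^{2}(Q)$.
\item $\widetilde{H}(p,q) \in \{H(p,q),H^{\ast}(p,q)\}$ outside the compact set
\[ Z_{0} := \{(p,q) \in [-3,3]^{2} : -1 \leq p - q \leq -\tfrac{1}{2}\}. \]
\end{itemize}
We now fix $L$, and replace the graph of $2L - \lambda H_{0}$ in $\Sigma_{0}$ by the graph of $2L - \lambda \widetilde{H}$. The new graph is contained in $\mathcal{C}$. Its part above $Z_{0}$ is compact. Since $p \neq q$ on $Z_{0}$, this part meets none of the planes $\{x_{i} = x_{l}\}$.

The $12$ permuted copies of $\mathcal{C}$ form six antipodal pairs. In one cone of each pair, make a permuted copy of the replacement above. In the opposite cone, make its reflection under $x \mapsto -x$. Call the resulting surface $\Sigma$, and let $Z \subset \Sigma$ be the union of the $12$ copies of the part above $Z_{0}$.

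\subsubsection*{Step 5: conclusion}
The surface $\Sigma$ is compact, connected, smooth and embedded. It has positive Gaussian curvature, and $\Sigma = -\Sigma$. By Hadamard's theorem \cite[Section 5-6]{dC}, a compact connected smooth surface of positive Gaussian curvature in $\R^{3}$ is the boundary of a convex set. So $\Sigma = \partial K$ for a symmetric curved body $K \subset V$.

Let $U := V \setminus \{rz : r \geq 0, \, z \in Z\}$. This is an open cone, and $U \cup \{0\}$ contains all the planes $\{x_{i} = x_{l}\}$. By \eqref{reflection}, the surface $-S$ is a permuted copy of $S$. Hence $\partial K \cap U$ is covered by the permuted copies of $S$.

Finally, consider one of these copies, say $S$ itself. The set $S \cap \partial K$ is compact, so $u,v \leq u_{0}$ on it for some $u_{0} < 2L$. Let $\tilde{\ell} \in C^{\infty}(\R)$ agree with $\ell$ on $(-\infty,u_{0}]$. Then $S \cap \partial K$ is contained in the split hypersurface
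\[ \{y = 2L - \tilde{\ell}(u) - \tilde{\ell}(v)\}, \]
which has $m = 1$ and $j = 0$. Its sheets $\{x_{3} = x_{4}\}$ and $\{x_{1} = x_{2}\}$ lie in $U \cup \{0\}$. The other copies are treated in the same way, so $K$ is splittable.
\end{proof}

\end{document}
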